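# A short proof of the Kleptsyn–Volk theorem on nonwandering sets of interval skew products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kleptsyn and Volk proved that, in a monotone family of interval skew products over a transitive subshift of finite type, the anchored set has measure zero for all but countably many parameters. The anchored set contains the nonwandering set. Their proof rests on their structure theory of generic random interval maps. We give a short proof from the definitions, based on the fact that an order-preserving permutation of a finite set of reals is the identity. The proof needs no smoothness and applies to every ergodic base measure of full support.

## 1. The theorem

Let $\sigma\colon\Sigma\to\Sigma$ be a two-sided transitive subshift of finite type, presented as a topological Markov chain. A word is *admissible* if it occurs in a point of $\Sigma$. Let $I=[0,1]$. A *skew product* is a continuous map
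$$F\colon\Sigma\times I\to\Sigma\times I,\qquad F(\omega,x)=(\sigma\omega,f_\omega(x)),$$
whose fiber maps $f_\omega$ are nondecreasing.

Write $F\prec G$ if $f_\omega(x)<g_\omega(x)$ for all $(\omega,x)$. A family $(F_\tau)$ is *monotone* if $F_s\prec F_t$ for all $s<t$, or $F_t\prec F_s$ for all $s<t$.

The map $F$ sends the graph of a function $\gamma\colon\Sigma\to I$ to the graph of the function $F\gamma$ given by
$$(F\gamma)(\sigma\omega)=f_\omega(\gamma(\omega)).$$
Following [1], we say that:

- $(\omega,x)\in\mathrm{Up}(F)$ if some continuous $\gamma$ satisfies $\gamma<F\gamma$ everywhere and $\gamma(\omega)<x<(F\gamma)(\omega)$;
- $(\omega,x)\in\mathrm{Down}(F)$ if some continuous $\gamma$ satisfies $\gamma>F\gamma$ everywhere and $\gamma(\omega)>x>(F\gamma)(\omega)$.

Both sets are open. The complement of their union is the *anchored set* $\mathrm{Anch}(F)$.

Fix an ergodic $\sigma$-invariant probability measure $\mu$ of full support, and put $\mathbf m=\mu\times\mathrm{Leb}$.

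**Theorem.** *For every monotone family $(F_\tau)$,*
$$\sum_\tau \mathbf m(\mathrm{Anch}(F_\tau))\le 1 .$$
*In particular, for each $\varepsilon>0$, at most $1/\varepsilon$ parameters satisfy $\mathbf m(\mathrm{Anch}(F_\tau))\ge\varepsilon$. For all but countably many $\tau$, both $\mathrm{Anch}(F_\tau)$ and the nonwandering set $\Omega(F_\tau)\subset\mathrm{Anch}(F_\tau)$ have measure zero.*

### Previous results

The main theorem of Kleptsyn and Volk [1] consists of the last two sentences, with "finitely many" in place of "at most $1/\varepsilon$". They assume in addition that:

- each $F_\tau$ lies in the class $\mathcal S$ of skew products whose fiber maps are $C^1$ diffeomorphisms onto their images, depending $C^1$-continuously on $\omega$;
- the family is continuous in $\tau$;
- $\mu$ is a Markov measure.

Their Markov measures have full support by definition [2, §2]. Section 4 shows that this convention is necessary.

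Their proof places a generic finite-memory system between two given systems $F\prec G$ and applies the structure theorem [2, Theorem 2.15]. That theorem covers the phase space by strips whose attractors and repellers meet almost every fiber in one point. It is proved by studying stationary measures and their Lyapunov exponents under genericity conditions. They then identify $\mathbf m(\mathrm{Anch}(F_\tau))$ with a jump of the monotone function $\tau\mapsto\mathbf m(\mathrm{Up}(F_\tau))$.

I know of no other proof. Gelfert and Oliveira [3] extend the structure theorem to fiber maps that may reverse orientation, by reduction to [2]. Okunev [4] proves a related result for generic smooth, partially hyperbolic, orientation-preserving circle skew products over a transitive Anosov diffeomorphism: they are transitive or have a null nonwandering set.

### What is new

The main contribution is the proof, which uses no result from [1] or [2]. It replaces the structure theorem by a direct combinatorial proof of the following pointwise statement.

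**Lemma.** *Let $F\prec G$. If the forward and backward orbits of $\omega$ are both dense in $\Sigma$, and $0<x<1$, then*
$$(\omega,x)\in\mathrm{Down}(F)\cup\mathrm{Up}(G).$$

This also removes the three extra assumptions above. Section 2 contains the whole proof of the Theorem. Section 3 recovers the genericity theorem of [1]. Section 4 shows that finite type cannot be dropped, which disproves a conjecture of [1] about general bases.

The idea of inserting a simpler system between $F$ and $G$ comes from [1]. Here that system is finite-valued rather than generic. Words of minimal rank are a standard tool for finite automata; see [5] for order-preserving ones. The minimum over paths in Step 4 is a finite version of Conley's construction of trapping regions from chains [6].

## 2. The proof

### Proof of the Lemma

**Step 1. Round the fiber maps.** Let $3\delta=\min_{\eta,y}\,(g_\eta(y)-f_\eta(y))>0$. By uniform continuity, there is $N$ such that $|f_\eta-f_{\eta'}|<\delta$ whenever $\eta$ and $\eta'$ agree on the coordinates $[-N,N]$. Pick one point in each nonempty cylinder on these coordinates, and write $\bar\eta$ for the point picked in the cylinder of $\eta$. Put
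$$h_\eta(y)=\delta\lceil f_{\bar\eta}(y)/\delta\rceil+\delta .$$
Then
$$f_\eta<h_\eta<f_\eta+3\delta\le g_\eta. \tag{1}$$
The maps $h_\eta$ are nondecreasing and take values in the finite set $Q=\delta\mathbb Z\cap(0,1)$.

Taking blocks of length $2N+1$ as new letters conjugates $\sigma$ to another transitive Markov chain. So we may assume that $h_\eta=h_{\eta_0}$ depends only on the letter $\eta_0$. For a word $v=v_1\dots v_k$, write $h_v=h_{v_k}\circ\dots\circ h_{v_1}$. The empty word gives the identity.

**Step 2. Choose a word with the smallest image.** Choose a nonempty admissible word $w$ for which $S=h_w(I)\subset Q$ has the fewest elements. Then
$$h_{wuw}=h_w\quad\text{whenever } wuw \text{ is admissible.} \tag{2}$$
Indeed, $h_{uw}(S)=h_{wuw}(I)\subset S$, and minimality forces equality. Thus $h_{uw}$ is an order-preserving permutation of the finite set $S$, so it is the identity on $S$.

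**Step 3. All long returns give the same map.** The word $w$ occurs in both the past and the future of $\omega$. So there are words $a,b$ with
$$\omega=\dots wa\,.\,bw\dots,$$
where the dot precedes coordinate $0$.

Form a finite directed graph whose vertices are the nonempty cylinders on the coordinates occupied by $wa\,.\,bw$. Let $C$ be the vertex containing $\omega$. Draw an arrow $A\to B$ whenever $\sigma A\cap B\ne\varnothing$, and label it by the letter of $A$ at coordinate $0$. For a path $\pi$, let $h_\pi$ be the map of the word spelled by its labels.

By transitivity, every vertex can be reached from $C$. Since $\Sigma$ is a Markov chain, every path is the itinerary of a point of $\Sigma$, and so spells an admissible word. In particular, a loop at $C$ of length at least $|wabw|$ spells an admissible word of the form $bw\,u\,wa$. By (2), all such loops have the same map
$$R=h_{bwa}.$$

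**Step 4. Build the drifting graph.** Suppose first that $R(x)\ge x$. Then $h_\ell(x)\ge x$ for every loop $\ell$ at $C$. Otherwise monotonicity would give $h_\ell^{\,j}(x)<x$ for all $j\ge1$, whereas $h_\ell^{\,j}=R$ for large $j$.

Allowing the empty path, define
$$\gamma(\eta)=\min\{h_\pi(x):\ \pi\text{ is a path from } C \text{ to the vertex containing }\eta\}.$$
This is the minimum of a nonempty subset of the finite set $Q\cup\{x\}\subset(0,1)$. The function $\gamma$ is locally constant, and $\gamma(\omega)=x$ by the previous paragraph.

Extending a minimizing path by one arrow and using (1), we get
$$\gamma(\sigma\eta)\le h_{\eta_0}(\gamma(\eta))<g_\eta(\gamma(\eta))\qquad\text{for all }\eta.$$
That is, $\gamma<G\gamma$. By compactness, for small $\varepsilon>0$ the function $\gamma-\varepsilon$ takes values in $I$ and satisfies
$$\gamma-\varepsilon<\gamma<G(\gamma-\varepsilon).$$
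Since $\gamma(\omega)=x$, the function $\gamma-\varepsilon$ shows that $(\omega,x)\in\mathrm{Up}(G)$.

If $R(x)\le x$, use the maximum instead of the minimum. The same argument gives $\gamma(\omega)=x$ and $\gamma>F\gamma$, and then $\gamma+\varepsilon$ shows that $(\omega,x)\in\mathrm{Down}(F)$. ∎

### Proof of the Theorem

Since $\mu$ is ergodic and has full support, almost every $\omega$ has dense forward and backward orbits. By the Lemma, $\mathrm{Anch}(F_s)\cap\mathrm{Anch}(F_t)$ is therefore null whenever $s\ne t$. Hence every finite sum of the numbers $\mathbf m(\mathrm{Anch}(F_\tau))$ over distinct parameters is at most $1$. This proves the inequality and the bound $1/\varepsilon$. Taking $\varepsilon=1/n$ for $n=1,2,\dots$ gives countability.

It remains to check that $\Omega(F)\subset\mathrm{Anch}(F)$. Let $\gamma<F\gamma$ be continuous. Every iterate $F^n$ with $n\ge1$ maps $\{x\ge\gamma(\omega)\}$ into $\{x\ge (F\gamma)(\omega)\}$. So the open band $\{\gamma(\omega)<x<(F\gamma)(\omega)\}$ is disjoint from all its forward images. Thus the points of $\mathrm{Up}(F)$ are wandering, and by symmetry so are those of $\mathrm{Down}(F)$. ∎

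## 3. Generic skew products

The second theorem of [1] follows quickly. Give $\mathcal S$ the topology of $C^1$ convergence of the fiber maps, uniform in $\omega$.

**Corollary.** *For each $\varepsilon>0$, the set $\mathcal K_\varepsilon=\{F\in\mathcal S:\mathbf m(\mathrm{Anch}(F))\ge\varepsilon\}$ is closed and nowhere dense, and it meets every monotone family in finitely many points. Hence $\mathbf m(\mathrm{Anch}(F))=0$ on a residual subset of $\mathcal S$.*

*Proof.* Finiteness is part of the Theorem.

Let $F_n\to F$. A function $\gamma$ showing that a point is not anchored for $F$ shows the same for $F_n$ when $n$ is large. Thus $\limsup_n\mathrm{Anch}(F_n)\subset\mathrm{Anch}(F)$, and Fatou's lemma gives
$$\limsup_n\mathbf m(\mathrm{Anch}(F_n))\le\mathbf m(\mathrm{Anch}(F)).$$
So $\mathcal K_\varepsilon$ is closed.

Given $F\in\mathcal S$ and $0<\lambda<1$, the fiber maps $(1-\lambda)f_\omega+\tau$, for $0<\tau<\lambda$, form a monotone family in $\mathcal S$. It lies arbitrarily close to $F$ when $\lambda$ is small, and it is not contained in $\mathcal K_\varepsilon$. So $\mathcal K_\varepsilon$ has empty interior. ∎

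## 4. The hypotheses on the base are needed

The last conjecture in [1, §4] asserts that the countability statement holds over any homeomorphism of a compact space with dense periodic points and an ergodic measure of full support. Our proof uses finite type in Step 3, and the following example shows that the conjecture fails without it.

**The base.** Let $X\subset\{-1,0,1\}^{\mathbb Z}$ be the image of $\{0,1\}^{\mathbb Z}$ under the map $y\mapsto\omega$ given by $\omega_n=y_{n+1}-y_n$. Let $\nu$ be the image of the fair Bernoulli measure. Then $X$ has dense periodic points, and $\nu$ is ergodic with full support in $X$. The cylinder $E=\{\omega\in X:\omega_0=1\}$ corresponds to $y_0=0,\ y_1=1$, so $\nu(E)=1/4$. Let $z\in X$ be the zero sequence.

**The fiber maps.** Put
$$J_0=J_1=[0,\tfrac15],\qquad J_2=[\tfrac25,\tfrac35],\qquad J_3=J_4=[\tfrac45,1].$$
For $s\in\{-1,0,1\}$, choose a smooth map $f_s\colon I\to(0,1)$ with positive derivative that sends $J_i$ into the interior of $J_{i+s}$ for $i=1,2,3$. For small $|\tau|$, the maps $f_s+\tau$ have the same properties. The fiber maps $f_{\omega_0}+\tau$ then define a continuous monotone family $F_\tau$ over $X$.

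**Proposition.** *For every small $|\tau|$, the set $\mathrm{Anch}(F_\tau)$ contains $\{z\}\times[\frac15,\frac45]$ and $E\times[\frac15,\frac25]$. In particular, its $\nu\times\mathrm{Leb}$ measure is at least $1/20$.*

*Proof.* Let $\gamma<F_\tau\gamma$ be continuous, and put $r_i=\max J_i$. For $i=1,2,3$,
$$\gamma(\eta)\le r_i\ \Longrightarrow\ \gamma(\sigma\eta)<r_{i+\eta_0}. \tag{3}$$

Suppose $\gamma(z)\le r_i$. By (3), $\gamma<r_i$ at $z$, and hence near $z$. The orbit of $(\dots,0,0,-1,0,0,\dots)\in X$ tends to $z$ in both time directions. Applying (3) along it gives $\gamma(z)\le r_{i-1}$. Starting from $r_3=1$, we conclude that $\gamma<r_1=\frac15$ near $z$.

Now let $\omega$ be the image of a sequence $y$ with $y_n=0$ for all sufficiently negative $n$. Then $\sigma^n\omega\to z$ as $n\to-\infty$, and induction with (3) gives $\gamma(\sigma^n\omega)<r_{1+y_n}$ for all $n$. Such points $\omega$ are dense in $X$, so $\gamma\le\frac15$ on $E$.

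Symmetrically, if $\gamma>F_\tau\gamma$, then $\gamma>\frac45$ near $z$. Sequences $y$ with $y_n=1$ for all sufficiently negative $n$ give $\gamma(\sigma^n\omega)>\min J_{2+y_n}$, so $\gamma\ge\frac25$ on $E$.

In both cases the same bounds hold for $F_\tau\gamma$, because it drifts in the same direction as $\gamma$. So no band between $\gamma$ and $F_\tau\gamma$ meets either of the two stated sets. ∎

The same fiber maps define a monotone family over the full shift $\{-1,0,1\}^{\mathbb Z}$. Restricting the functions $\gamma$ to $X$ shows that $\{z\}\times[\frac15,\frac45]$ is still anchored for every small $|\tau|$. Hence the Theorem fails for the degenerate Markov measure concentrated at $z$, and full support cannot be dropped either.
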